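\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\bf A sharp logarithmic Lieb--Thirring inequality in two dimensions with application to quantum layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove a logarithmic Lieb--Thirring inequality in the plane with the best constant $1/4\pi$ in its linear term. We also find a necessary and sufficient condition on the potential for a bound linear in the coupling constant. As consequences we describe all non-negative potentials for which the number of bound states has semi-classical growth, or obeys Weyl's law, and we obtain a sharp estimate for quantum layers.
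\end{abstract}

\section{Introduction}

In dimension one the family of Lieb--Thirring inequalities \cite{LT} ends at the exponent $\frac12$. The negative eigenvalues $-\lambda_j$ of $-\frac{d^2}{dx^2}-V$, $V\ge0$, satisfy
\begin{equation}\label{oned}
\sum_j\sqrt{\lambda_j}\le\frac12\int_\R V\,dx .
\end{equation}
The inequality is due to Weidl \cite{We}. The constant, which is attained in the weak coupling limit, is due to Hundertmark, Lieb and Thomas \cite{HLT}.

In the plane the corresponding exponent is zero, and the corresponding inequality is false. For regular $V$ and small $\alpha>0$ the operator $-\Delta-\alpha V$ has one negative eigenvalue, and $|\ln\lambda_1|^{-1}\sim\frac{\alpha}{4\pi}\int V$, see \cite{Si}. Guided by this, Kova\v{r}\'{\i}k, Vugalter and Weidl \cite{KVW} introduced for $s>0$ the function
\[
F_s(\lambda)=\begin{cases}|\ln \lambda s^2|^{-1}, & 0<\lambda\le e^{-1}s^{-2},\\ 1, & \lambda>e^{-1}s^{-2},\end{cases}
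\]
and proved that for $p>1$
\begin{equation}\label{kvw}
\sum_jF_s(\lambda_j)\le c_1\int_{|x|<s}V\ln\frac{s}{|x|}\,dx
+c_p\int_0^\infty\Big(\int_0^{2\pi}V(r,\vartheta)^p\,d\vartheta\Big)^{1/p}r\,dr .
\end{equation}
This bound has the right order for both small and large coupling. However, its constants are unspecified, it depends on the choice of an origin, and it can be infinite for a bounded integrable $V$.

Much related work concerns the number of negative eigenvalues, which dominates the left side of \eqref{kvw}. Sufficient conditions for this number to be $O(\alpha)$ were given by Solomyak \cite{So}, Birman and Laptev \cite{BL}, Grigor'yan and Nadirashvili \cite{GN}, Laptev and Solomyak \cite{LS2}, and Shargorodsky \cite{Sh}. They combine logarithmically weighted integrals with $L^p$ or $L\log L$ norms, and finiteness of the latter norms is not necessary \cite{Sh}. Necessary and sufficient conditions for growth $O(\alpha)$, and for Weyl's law, are known for radial potentials \cite{LS1} and under an assumption on the non-radial part \cite{LS2,Sh}. The general case is stated as open in \cite{LS2}. As for sharp constants, Frank and Ivanisvili \cite{FI} have recently found them for the power moments $\sum_j\lambda_j^\gamma$ with small $\gamma>0$.

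The purpose of this paper is to bring \eqref{kvw} into an optimal form. Theorem~\ref{sharp} bounds $\sum_jF_s(\lambda_j)$ by $\frac1{4\pi}\int V$ plus a remainder, which is quadratic for weak potentials. As in \eqref{oned}, the constant is the weak coupling one and cannot be lowered. The remainder is expressed through a sequence read off from the integrals of $V$ over dyadic squares. Theorem~\ref{optimal} shows that the weak $\ell^1$ quasi-norm of this sequence is, up to an absolute factor, the smallest possible bound linear in the coupling constant. Theorem~\ref{count} solves the problem from \cite{LS2} mentioned above. These results are stated in section~\ref{results} and proved in sections~\ref{proof1} and~\ref{proof2}. Section~\ref{layers} treats quantum layers.

\section{Main results}\label{results}

Let $0\le V\in L^1_{loc}(\R^2)$. For $\nu\ge0$ let $N(\nu,V)$ be the supremum of the dimensions of subspaces of $C_0^\infty(\R^2)$ on which the form
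\begin{equation}\label{form}
\int_{\R^2}\big(|\nabla u|^2+\nu|u|^2-V|u|^2\big)\,dx
\end{equation}
is negative definite, and put
\[
\cF_s(V)=\int_0^\infty F_s'(\nu)\,N(\nu,V)\,d\nu\in[0,\infty].
\]
If $-\Delta-V$ is bounded below and has discrete negative spectrum $\{-\lambda_j\}$, then $N(\nu,V)=\#\{j:\lambda_j>\nu\}$ and $\cF_s(V)=\sum_jF_s(\lambda_j)$. The letter $C$ denotes absolute constants, and dependence on a parameter is shown by a subscript.

Write $\mu(E)=\int_EV\,dx$. By a \emph{square} we mean a set $2^{-n}s\,(j+[0,1)^2)$ with $j\in\Z^2$ and $n=0,1,2,\dots$. A square $Q$ has \emph{level} $k\in\Z$ if $2^{k-1}<\mu(Q)\le2^k$. A square of level $k$ cannot contain two disjoint squares of level $k$. Hence the squares of level $k$ split into maximal sequences
\[
\sigma=(Q_1\supset Q_2\supset\dots\supset Q_L),
\]
in which each square is a quarter of the preceding one. We call these sequences \emph{chains}. They are finite because $\mu$ is absolutely continuous. We set
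\[
Q_\sigma=Q_1,\qquad L_\sigma=L,\qquad m_\sigma=2^k,\qquad \eta_\sigma=m_\sigma L_\sigma .
\]
Thus $\eta_\sigma$ is a mass multiplied by the number of scales over which it stays together. Every square of positive measure belongs to exactly one chain. Different chains of the same level have disjoint squares $Q_\sigma$. With $\sigma$ running over the chains of all levels, define
\[
\cR_s(V)=\sum_\sigma\min\{\eta_\sigma^{1/2},\eta_\sigma^2\},\qquad
[V]_{s,q}=\sup_{t>0}\,t^q\,\#\{\sigma:\eta_\sigma>t\},\qquad [V]_s=[V]_{s,1}.
\]

\begin{Theorem}\label{sharp}
Let $s>0$, $0\le V\in L^1(\R^2)$ and $\cR_s(V)<\infty$. Then the form \eqref{form} is bounded below and closed on $H^1(\R^2)$, the negative spectrum of $-\Delta-V$ is discrete, and
\begin{equation}\label{main}
\sum_jF_s(\lambda_j)\le\frac1{4\pi}\int_{\R^2}V\,dx+C\,\cR_s(V).
\end{equation}
\end{Theorem}

\begin{Theorem}\label{optimal}
For all $s>0$ and $0\le V\in L^1_{loc}(\R^2)$,
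\begin{equation}\label{two}
C^{-1}[V]_s\le\sup_{\alpha>0}\frac{N(s^{-2},\alpha V)}{\alpha}\le\sup_{\alpha>0}\frac{\cF_s(\alpha V)}{\alpha}\le C\,[V]_s .
\end{equation}
Moreover, for every $q\ge1$,
\begin{equation}\label{twoq}
C_q^{-1}[V]_{s,q}\le\sup_{\alpha>0}\alpha^{-q}N(s^{-2},\alpha V)\le C_q[V]_{s,q}.
\end{equation}
\end{Theorem}

The remainder in \eqref{main} is easily estimated by Lebesgue norms.

\begin{Corollary}\label{lp}
Let $1<p\le2$ and $0\le V\in L^1(\R^2)\cap L^p(\R^2)$. Then for all $s>0$
\begin{equation}\label{lpineq}
\sum_jF_s(\lambda_j)\le\frac1{4\pi}\int_{\R^2}V\,dx+C_p\,s^{2p-2}\int_{\R^2}V^p\,dx .
\end{equation}
\end{Corollary}

\begin{proof}
If the last square $Q$ of $\sigma$ has side $2^{-n}s$, then $L_\sigma\le n+1$ and $m_\sigma<2\mu(Q)$. By H\"older's inequality,
\[
\min\{\eta_\sigma^{1/2},\eta_\sigma^2\}\le\eta_\sigma^p\le2^p(n+1)^p(4^{-n}s^2)^{p-1}\int_QV^p\,dx .
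\]
Summing over $Q$ and $n$ gives $\cR_s(V)\le C_ps^{2p-2}\int V^p$.
\end{proof}

\begin{Remark}\label{remsharp}
The constant $\frac1{4\pi}$ in \eqref{main} and \eqref{lpineq} is best possible. Let $V$ be bounded, with $\int V=1$ and support of diameter at most one. The Bessel function $K_0$ is decreasing and $K_0(z)\ge-\ln z$. Testing the Birman--Schwinger operator on $\sqrt V$ therefore gives $\lambda_1\ge e^{-4\pi/\alpha}$ for the potential $\alpha V$. For $s=\sqrt e$ and small $\alpha$ it follows that
\[
F_s(\lambda_1)\ge\frac\alpha{4\pi}+\Big(\frac\alpha{4\pi}\Big)^2,
\]
whereas $\cR_s(\alpha V)=O(\alpha^2)$. The same example shows that \eqref{lpineq} fails for $p>2$. It fails for $p=1$ by \cite[Remark 2]{KVW}.
\end{Remark}

\begin{Remark}
By \eqref{two}, every upper bound for $\cF_s(V)$ which is homogeneous of degree one in $V$ is at least $C^{-1}[V]_s$. This applies in particular to \eqref{kvw}. The gain can be infinite. Let $V=\sum_n n^{-2}1_{Q_n}$, where $Q_n$ is a unit square at distance $e^n$ from the origin. Then the right side of \eqref{kvw} diverges for all $p>1$, while $[V]_1\le C$. Note that the lower bound in \eqref{two} concerns the supremum over $\alpha$. We claim no lower bound at a fixed coupling.
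\end{Remark}

\begin{Remark}
Let $s=e^{-3}$, $q\ge1$, and let $V=|x|^{-2}|\ln|x||^{-2}(\ln|\ln|x||)^{-1/q}$ on $[0,s)^2$ and $V=0$ elsewhere. For large $k$ the chain of level $-k$ at the origin has $\eta_\sigma\asymp k^{-1/q}$, and the other chains have bounded length. So \eqref{twoq} reproduces the order $\alpha^q$ found in \cite{BL}. For $q=1$ we have $[V]_s<\infty$, although $V\ln|x|\notin L^1$ and $V\notin L\log L$. The quasi-norm remains finite for $\sum_{n\ge1}2^{-n}V(x-x_n)$ with arbitrary distinct $x_n\in s\Z^2$.
\end{Remark}

For the total number of negative eigenvalues the point at infinity has to be treated like any other point. We fold the plane onto the unit disc by putting
\[
V^\circ(x)=V(x)+|x|^{-4}V(x/|x|^2)\quad(|x|<1),\qquad V^\circ(x)=0\quad(|x|\ge1).
\]
Since $N(0,V)\ge C^{-1}\int V$, see \cite{GNY}, only integrable potentials are of interest.

\begin{Theorem}\label{count}
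Let $0\le V\in L^1(\R^2)$.
\begin{enumerate}
\item[(a)] For $q\ge1$, one has $N(0,\alpha V)=O(\alpha^q)$ as $\alpha\to\infty$ if and only if $[V^\circ]_{1,q}<\infty$.
\item[(b)] Let $V_k=V\,1_{\{(1+|x|^2)^2V>k\}}$. Weyl's law
\begin{equation}\label{weyl}
\lim_{\alpha\to\infty}\alpha^{-1}N(0,\alpha V)=\frac1{4\pi}\int_{\R^2}V\,dx
\end{equation}
holds if and only if $[(V_k)^\circ]_1\to0$ as $k\to\infty$.
\end{enumerate}
\end{Theorem}

\section{Proof of Theorem \ref{sharp}}\label{proof1}

The substitution $V\mapsto a^2V(a\,\cdot)$, $s\mapsto s/a$ preserves $\cF_s$, $N(s^{-2},\cdot)$, $\int V$ and the numbers $\eta_\sigma$. We may therefore fix $s$. Only the values $s=1$ and $s=s_0:=e^{-31/2}$ will be used, so all constants below are absolute. We do not try to make them small.

For a compact operator $T$ let $n(\eps,T)$ be the number of its singular values greater than $\eps$, and let $\|T\|_\beta$ be its Schatten norm. We shall often use
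\[
n(\eps+\eps',T+T')\le n(\eps,T)+n(\eps',T').
\]
The identity map from $C_0^\infty\subset H^1(\R^2)$ to $L^2(\mu)$ is closable, because $\mu$ is absolutely continuous. Denote its closure by $J_V$. By the variational principle, $N(1,\alpha V)$ is the dimension of the spectral subspace of $J_V^*J_V$ for $(1/\alpha,\infty)$. It is finite for all $\alpha$ exactly when $J_V$ is compact, and then
\begin{equation}\label{bs}
N(1,\alpha V)=n(\alpha^{-1/2},J_V)=n(\alpha^{-1},B_V),\qquad B_V=\sqrt V(1-\Delta)^{-1}\sqrt V .
\end{equation}

The proof has two parts. First we estimate $B_V$ in terms of chains. Then we follow the Birman--Schwinger operator from the energy $-1$ up to zero.

We begin with an almost orthogonality estimate in the spirit of Rochberg and Semmes \cite{RS}.

\begin{Lemma}\label{ortho}
Suppose that to each chain $\sigma$ there are assigned finitely many functions $f_{\sigma,i}$ with $\sum_i|f_{\sigma,i}|^2\le a_\sigma m_\sigma^{-1}1_{Q_\sigma}$. Let $T:\ell^2\to L^2(\mu)$ send the unit vector $\delta_{\sigma,i}$ to $f_{\sigma,i}$. Then for $\beta\ge2$
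\[
\|T\|_{2\beta}^{2\beta}\le C_\beta\sum_\sigma a_\sigma^\beta .
\]
\end{Lemma}

\begin{proof}
It suffices to consider finitely many chains. View $T^*T$ as a block matrix indexed by chains. For $j\ge0$ let $\Gamma_j$ consist of the blocks $(\sigma,\sigma')$ with $m_{\sigma'}=2^{-j}m_\sigma$. Such a block vanishes unless $Q_{\sigma'}\subset Q_\sigma$, in which case we write $\sigma'\prec\sigma$. By the Cauchy--Schwarz inequality its squared Hilbert--Schmidt norm is then at most
\[
\frac{a_\sigma a_{\sigma'}}{m_\sigma m_{\sigma'}}\,\mu(Q_{\sigma'})^2\le2^{-j}a_\sigma a_{\sigma'} .
\]
For fixed $j$, each $\sigma'$ has at most one $\sigma\succ\sigma'$, so $\Gamma_j$ is the orthogonal sum of its block rows. Each $\sigma$ has at most $2^{j+1}$ chains $\sigma'\prec\sigma$, since the squares $Q_{\sigma'}$ are disjoint. Using $\|\cdot\|_\beta\le\|\cdot\|_2$ on each row, and then the H\"older and Cauchy--Schwarz inequalities, we get
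\[
\|\Gamma_j\|_\beta^\beta\le\sum_\sigma\Big(a_\sigma2^{-j}\sum_{\sigma'\prec\sigma}a_{\sigma'}\Big)^{\beta/2}
\le\sum_\sigma(2a_\sigma)^{\beta/2}\Big(2^{-j}\sum_{\sigma'\prec\sigma}a_{\sigma'}^\beta\Big)^{1/2}
\le2^{(\beta-j)/2}\sum_\sigma a_\sigma^\beta .
\]
Finally, $\|T\|_{2\beta}^2=\|T^*T\|_\beta\le2\sum_{j\ge0}\|\Gamma_j\|_\beta$.
\end{proof}

The next lemma uses piecewise polynomial approximation, as introduced by Birman and Solomyak \cite{BS}. The estimate \eqref{coef} in its proof is a form of Dorronsoro's inequality \cite{D}.

\begin{Lemma}\label{upper}
Let $\beta\ge2$ and $\cR=\sum_\sigma\min\{\eta_\sigma^{1/2},\eta_\sigma^\beta\}<\infty$. Then $J_V$ is compact and
\[
\tr\big(\min\{B_V,1\}^\beta\big)\le C_\beta\,\cR .
\]
\end{Lemma}

\begin{proof}
Let $E_n$ be the orthogonal projection in $L^2(\R^2)$ onto the functions that are affine on every square of side $2^{-n}s$, and let $E_{-1}=0$. The Poincar\'e inequality, applied twice, gives $\|(1-E_n)v\|\le C4^{-n}\|\nabla^2v\|$. Splitting $u\in C_0^\infty$ at the frequency $2^n$, we find
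\[
\sum_{n\ge0}4^n\|(1-E_n)u\|^2\le C\int\sum_{n\ge0}4^n\min\{1,16^{-n}|\xi|^4\}\,|\hat u(\xi)|^2\,d\xi\le C\|\nabla u\|^2 .
\]
For a square $Q$ with centre $z$ and side $\ell$ put $e_{Q,0}=1_Q$ and $e_{Q,i}=\sqrt{12}\,\ell^{-1}(x_i-z_i)1_Q$, $i=1,2$. These functions are orthonormal in $L^2(Q,\ell^{-2}dx)$, and $\sum_ie_{Q,i}^2\le7$. Expand $(E_n-E_{n-1})u=\sum c_{Q,i}e_{Q,i}$ over the squares of side $2^{-n}s$. The last display yields
\begin{equation}\label{coef}
\sum_{Q,i}|c_{Q,i}|^2\le C\|u\|_{H^1}^2 ,
\end{equation}
where now $Q$ runs over all squares. Moreover, $E_nu\to u$ uniformly, with supports in a fixed compact set. Define $T:\ell^2\to L^2(\mu)$ by $T\delta_{Q,i}=e_{Q,i}$. Once $T$ is shown to be compact, it follows that $J_V=TZ$ with $\|Z\|\le C$.

We split $T=T_0+T_1+T_2$. Squares of measure zero contribute nothing. Let $T_0$ be the part of $T$ that belongs to the chains with $\eta_\sigma\le1$. Lemma~\ref{ortho} with $a_\sigma=7\eta_\sigma$ gives $\|T_0\|_{2\beta}^{2\beta}\le C_\beta\cR$.

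There are finitely many chains with $\eta_\sigma>1$. Cut each of them into at most $2\sqrt{\eta_\sigma}$ groups of consecutive squares, with at most $l=\lceil L_\sigma/\sqrt{\eta_\sigma}\,\rceil$ squares in a group. If $Q^*$ is the smallest square in the group of $Q$, set
\[
T_1\delta_{Q,i}=e_{Q,i}1_{Q^*},\qquad T_2\delta_{Q,i}=e_{Q,i}1_{Q\setminus Q^*}.
\]
Each group contributes to the range of $T_1$ only affine functions on $Q^*$, so $\rank T_1\le6\cR$. A point lies in at most $l-1$ of the sets $Q\setminus Q^*$, $Q\in\sigma$. Hence
\[
\sum_{Q\in\sigma}\mu(Q\setminus Q^*)\le(l-1)m_\sigma\le\sqrt{\eta_\sigma},
\]
and $\|T_2\|_2^2\le7\cR$. Thus $T$ is compact and
\[
n(\eps,J_V)\le n(\eps/C,T_0)+6\cR+C\eps^{-2}\cR .
\]
Multiplying by $2\beta\eps^{2\beta-1}$ and integrating over $(0,1)$ proves the lemma.
\end{proof}

\begin{Lemma}\label{mass}
Let $M(V)=\sum_Q\min\{\mu(Q),\mu(Q)^2\}$, where the sum is over the squares of side $s$. Then $M(V)\le2\cR_s(V)$.
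\end{Lemma}

\begin{proof}
If $0<\mu(Q)\le1$, then $Q$ starts a chain with $\eta_\sigma\ge\mu(Q)$. This chain contributes at least $\mu(Q)^2$ to $\cR_s(V)$. If $\mu(Q)>1$, partition $Q$ into the maximal squares of measure at most one. The parent of each of them belongs to a chain $\sigma$ in $Q$ with $\eta_\sigma\ge2$. Those whose parents belong to a given $\sigma$ have total measure at most $\min\{4L_\sigma,m_\sigma\}\le2\sqrt{\eta_\sigma}$.
\end{proof}

We turn to the small eigenvalues. The idea of averaging the Birman--Schwinger operator over translations in momentum space comes from \cite{HLT}. In \cite[Section 3]{FI} it is applied to a finite matrix of two-dimensional point interactions, together with complete monotonicity of quotients of $K_0$ and a differential inequality for the trace of the positive part. Our argument has a similar form, but it needs a monotonicity property of the \emph{difference} of two Green functions.

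For $t>0$ and $\kappa=e^{-t/2}$ put
\[
D_t(r)=\frac{K_0(\kappa r)-K_0(r)}{2\pi},\qquad
\dot D_t(r)=\partial_tD_t(r)=\frac{\kappa rK_1(\kappa r)}{4\pi},\qquad
\psi_t=\frac{\dot D_t}{D_t}-\frac1t .
\]
Then $D_t(|x-y|)$ is the kernel of $(e^{-t}-\Delta)^{-1}-(1-\Delta)^{-1}$, and $D_t(0)=t/4\pi$. The formula $zK_1(z)=\int_0^\infty e^{-\sqrt{z^2+y^2}}\,dy$ shows that
\begin{equation}\label{k1}
e^{-z}\le zK_1(z)\le1,\qquad z>0 .
\end{equation}
For $\rho>0$ and a bounded operator $T$ let
\[
\Phi_\rho T=\frac1{4\pi\rho}\int_{\R^2}e^{-|\theta|^2/4\rho}\,e^{i\theta\cdot x}\,T\,e^{-i\theta\cdot x}\,d\theta .
\]
This average of unitary conjugates multiplies an integral kernel by $e^{-\rho|x-y|^2}$.

\begin{Lemma}\label{bessel}
For each $t>0$ there is a non-negative Radon measure $\tau_t$ on $(0,\infty)$ with
\begin{equation}\label{levy}
\psi_t(r)=\int_0^\infty(1-e^{-\rho r^2})\,d\tau_t(\rho).
\end{equation}
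For all $a\ge1$ and all compact sets $E\subset(0,\infty)$,
\begin{equation}\label{smooth}
\int_E(1-\Phi_\rho)(a-\Delta)^{-1}\,d\tau_t(\rho)\le30\,t^{-2}(a-\Delta)^{-3/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Consider
\[
h(z)=\frac{K_0(\kappa\sqrt z)-K_0(\sqrt z)}{\sqrt z\,K_1(\kappa\sqrt z)},\qquad\im z\ge0 .
\]
In the closed right half-plane $K_1$ has no zeros, and $K_0(w),K_1(w)\sim\sqrt{\pi/2w}\,e^{-w}$ as $|w|\to\infty$, see \cite[Chap.~9]{AS}. Hence $h$ is holomorphic in the upper half-plane, continuous in its closure with $h(0)=\kappa t/2$, and tends to zero at infinity. It is positive on $[0,\infty)$.

We claim that $\im h(-k^2)\le0$ for $k>0$. We have $h(-k^2)=f(\kappa)-f(1)$, where
\[
f(y)=\frac{K_0(iky)}{ikK_1(ik\kappa)},\qquad f''+y^{-1}f'+k^2f=0,\qquad f'(\kappa)=-1 .
\]
The function $g=\im f$ solves the same equation and $g'(\kappa)=0$. Since $g'^2+k^2g^2$ is non-increasing, $|g(1)|\le|g(\kappa)|$. The Wronskian $y\im(\bar ff')$ is constant. It equals $\kappa g(\kappa)$ at $y=\kappa$, and it is negative for large $y$ because $f'/f\to-ik$. Thus $g(\kappa)<0$ and $g(\kappa)-g(1)\le0$, as claimed.

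By the maximum principle, $\im h<0$ in the open upper half-plane. So $1/h$ maps this half-plane into itself, is positive on $(0,\infty)$ and has a finite limit at zero. Such a function is a complete Bernstein function \cite[Theorem 6.2]{SSV}. In particular it has the form $c_0+c_1z+\int(1-e^{-\rho z})\,d\tau(\rho)$ with $c_0,c_1,\tau\ge0$. Here $c_1=0$, because $1/h(z)\sim\sqrt z$ as $z\to+\infty$. Since $\psi_t(r)=\frac\kappa2\big(h(r^2)^{-1}-h(0)^{-1}\big)$, we obtain \eqref{levy}.

Let $r\le2$. By \eqref{k1},
\[
4\pi D_t(r)\ge e^{-2}t,\qquad t-4\pi D_t(r)\le\int_0^\infty re^{-t'/2}\,dt'=2r .
\]
Consequently
\begin{equation}\label{psi}
\psi_t(r)\le\frac1{4\pi D_t(r)}-\frac1t\le\frac{2e^2r}{t^2}.
\end{equation}
The operator $(1-\Phi_\rho)(a-\Delta)^{-1}$ is a Fourier multiplier. Put $b=a+|\xi|^2$. The Gaussian mean of $a+|\xi-\theta|^2$ is $b+4\rho$. By Jensen's inequality the symbol is therefore at most
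\[
\frac1b-\frac1{b+4\rho}\le\frac{1-e^{-4\rho/b}}b .
\]
By \eqref{levy} and \eqref{psi}, its integral over $E$ is at most $b^{-1}\psi_t(2/\sqrt b)\le4e^2t^{-2}b^{-3/2}$. As $4e^2<30$, this proves \eqref{smooth}.
\end{proof}

The following lemma is stated so as to cover layers too. Let $X$ be $\R^2$ or $\R^2\times(0,d)$, and let $x$ denote the planar component of $\mathbf x\in X$. Given $0\le w\in L^2(X)$, let $A_t$ be the operator in $L^2(X)$ with kernel $w(\mathbf x)D_t(|x-y|)w(\mathbf y)$.

\begin{Lemma}\label{flow}
Let $B,B'\ge0$ be compact operators in $L^2(X)$ and let $M\ge0$. Assume that
\begin{equation}\label{hyp}
\int_E(1-\Phi_\rho)B\,d\tau_t(\rho)\le30\,t^{-2}B',\qquad\tr\Pi B'\le\rank\Pi+M
\end{equation}
for all $t>0$, all compact $E\subset(0,\infty)$ and all orthogonal projections $\Pi$ of finite rank. Let $\mathcal N\ge0$ be a non-increasing function with $\mathcal N(e^{-t})\le n(1,B+A_t)$ for $t>0$. Then
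\[
\int_0^\infty F_{s_0}'(\nu)\,\mathcal N(\nu)\,d\nu\le\frac{\|w\|^2}{4\pi}+\mathcal N(e^{-62})+\tr\big(\min\{B,1\}^2\big)+M .
\]
\end{Lemma}

\begin{proof}
Put $B_t=B+A_t$. Let $\Pi_t$ be its spectral projection for $(1,\infty)$, let $n_t=\rank\Pi_t$, and let
\[
P(t)=\tr(B_t-1)_+=\max_\Pi\,\tr\Pi(B_t-1).
\]
For $t'>t\ge0$ the operator $A_{t'}-A_t$ is non-negative and has trace $(t'-t)\|w\|^2/4\pi$. Hence $P$ is Lipschitz continuous, and
\begin{equation}\label{ends}
P(t)\ge\tr(B-1)_+,\qquad\limsup_{t\to\infty}\frac{P(t)}t\le\frac{\|w\|^2}{4\pi}.
\end{equation}
The maximum is attained at $\Pi_t$, so $P'(t)=\tr\Pi_t\dot A_t$ wherever $P$ is differentiable.

The same maximum property gives $\tr\Pi_t\Phi_\rho B_t\le\tr\Pi_tB_t$, that is,
\[
\tr\Pi_t(1-\Phi_\rho)A_t\ge-\tr\Pi_t(1-\Phi_\rho)B .
\]
Integrate this over $E$ with respect to $\tau_t$ and let $E$ increase to $(0,\infty)$. By \eqref{levy} and dominated convergence, $\int_E(1-\Phi_\rho)A_t\,d\tau_t$ tends to $\dot A_t-A_t/t$ in the Hilbert--Schmidt norm. So \eqref{hyp} implies
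\[
P'(t)\ge t^{-1}\tr\Pi_tA_t-30\,t^{-2}(n_t+M).
\]
Furthermore,
\[
\tr\Pi_tA_t=P(t)+n_t-\tr\Pi_tB\ge P(t)+n_t-\frac{n_t}t-\tr\Big(B-\frac1t\Big)_+ .
\]
Together these give, for almost every $t$,
\begin{equation}\label{ode}
\Big(\frac1{t^2}-\frac{31}{t^3}\Big)n_t\le\Big(\frac{P(t)}t\Big)'+\frac1{t^2}\tr\Big(B-\frac1t\Big)_++\frac{30M}{t^3}.
\end{equation}
For $t\ge62$ the factor on the left is at least $(t+31)^{-2}$. We integrate \eqref{ode} over $(62,\infty)$ and use \eqref{ends}. An eigenvalue $b$ of $B$ then contributes to the right side
\[
\int_0^{1/62}\big((b-\eps)_+-(b-1)_+\big)\,d\eps\le\min\{b,1\}^2 .
\]
Therefore
\[
\int_{62}^\infty\frac{n_t\,dt}{(t+31)^2}\le\frac{\|w\|^2}{4\pi}+\tr\big(\min\{B,1\}^2\big)+M .
\]
It remains to note that
\[
\int_0^\infty F_{s_0}'(\nu)\,\mathcal N(\nu)\,d\nu=\int_{-30}^\infty\frac{\mathcal N(e^{-t})\,dt}{(t+31)^2},
\]
and that the interval $(-30,62)$ contributes at most $\mathcal N(e^{-62})$.
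\end{proof}

We can now prove Theorem~\ref{sharp}, with $s=s_0$. By Lemma~\ref{upper}, $J_V$ is compact. Thus $V$ is a form-compact perturbation of $-\Delta$, which gives the assertions about the form and the spectrum. By Lemmas~\ref{upper} and~\ref{mass} it suffices to show that
\begin{equation}\label{inter}
\cF_s(V)\le\frac1{4\pi}\int V\,dx+C\tr\big(\min\{B_V,1\}^2\big)+C\,M(V).
\end{equation}
The right side is monotone in $V$. By monotone convergence we may thus assume that $V$ is bounded and has compact support.

We apply Lemma~\ref{flow} with
\[
w=\sqrt V,\qquad B=B_V,\qquad B'=\sqrt V(1-\Delta)^{-3/2}\sqrt V,\qquad\mathcal N(\nu)=N(\nu,V).
\]
The Birman--Schwinger principle gives $\mathcal N(e^{-t})=n(1,B+A_t)$. Since $B+A_t\le e^tB$,
\[
\mathcal N(e^{-62})\le n(e^{-62},B)\le C\tr\big(\min\{B,1\}^2\big).
\]
The first condition in \eqref{hyp} follows from \eqref{smooth}. For the second, recall that $(1-\Delta)^{-3/2}$ has the kernel $\frac1{2\pi}e^{-|x-y|}$. Let $\chi$ be the indicator function of the union of the squares of side $s$ with $\mu(Q)>1$, and let $\chi'=1-\chi$. Then $B'\le2\chi B'\chi+2\chi'B'\chi'$. With sums over squares of side $s$, we have
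\[
\tr\chi B'\chi=\frac1{2\pi}\sum_{\mu(Q)>1}\mu(Q)
\]
and
\[
\|\chi'B'\chi'\|_2^2\le\sum_{\mu(Q),\,\mu(Q')\le1}e^{-2\,\mathrm{dist}(Q,Q')}\mu(Q)\mu(Q')\le C\sum_{\mu(Q)\le1}\mu(Q)^2 .
\]
Since $2\tr\Pi\chi'B'\chi'\le\rank\Pi+\|\chi'B'\chi'\|_2^2$, the second condition holds with $M=C\,M(V)$. This proves \eqref{inter} and Theorem~\ref{sharp}. \qed

\section{Proofs of Theorems \ref{optimal} and \ref{count}}\label{proof2}

\begin{proof}[Proof of Theorem \ref{optimal}]
We take $s=1$. Replacing $V$ by $2^kV$, $k\in\Z$, preserves the chains and multiplies each $\eta_\sigma$ by $2^k$. Integrating the distribution function of $(\eta_\sigma)$ gives
\begin{equation}\label{weak}
\sum_\sigma\min\{\eta_\sigma^{1/2},\eta_\sigma^{q+1}\}\le(q+2)[V]_{1,q},\qquad q\ge1 .
\end{equation}
In particular $\cR_1(2^kV)\le3\cdot2^k[V]_1$. Applying Lemma~\ref{mass} to $2^kV$ and letting $k\to\infty$, we get $\int V\le6[V]_1$. Theorem~\ref{sharp} now yields the last inequality in \eqref{two} for $\alpha=2^k$, and by monotonicity for all $\alpha$. The upper bound in \eqref{twoq} follows in the same way from \eqref{bs}, \eqref{weak} and Lemma~\ref{upper} with $\beta=q+1$. The middle inequality in \eqref{two} is immediate from the definition of $\cF_s$.

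It remains to prove the lower bound in \eqref{twoq}. Suppose that $\Lambda=\sup_\alpha\alpha^{-q}N(1,\alpha V)$ is finite. Then $J_V$ is compact and its $j$-th singular value is at most $(\Lambda/j)^{1/(2q)}$.

Fix $\zeta\in C_0^\infty(\R^2)$ with $\zeta\ge1_{[0,1]^2}$, and let $\zeta_Q\ge1_Q$ be its copy translated and scaled to $Q$. Given finitely many coefficients $c_Q$, let $v_n=\sum c_Q\zeta_Q$ and $\gamma_n^2=\sum|c_Q|^2$, with both sums over the squares of side $2^{-n}$. The supports at one scale have bounded overlap. Hence for $n\le n'$
\[
|(v_n,v_{n'})_{H^1}|\le\|(1-\Delta)v_n\|\,\|v_{n'}\|\le C2^{n-n'}\gamma_n\gamma_{n'} ,
\]
and therefore
\begin{equation}\label{frame}
\Big\|\sum_Qc_Q\zeta_Q\Big\|_{H^1}^2\le C\sum_Q|c_Q|^2 .
\end{equation}
Take any $n$ chains with $\eta_\sigma>t$. Define $Z:\mathbb C^n\to H^1(\R^2)$ and $Y:\mathbb C^n\to L^2(\mu)$ by
\[
Z\delta_\sigma=L_\sigma^{-1/2}\sum_{Q\in\sigma}\zeta_Q,\qquad Y\delta_\sigma=m_\sigma^{-1/2}1_{Q_\sigma}.
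\]
By \eqref{frame}, $\|Z\|\le C$, and by Lemma~\ref{ortho}, $\|Y\|_4^4\le Cn$. Moreover,
\[
(J_VZ\delta_\sigma,Y\delta_\sigma)\ge\eta_\sigma^{-1/2}\sum_{Q\in\sigma}\mu(Q)\ge\tfrac12\sqrt{\eta_\sigma}.
\]
H\"older's inequality for Schatten norms gives
\[
\tfrac12n\sqrt t\le\tr Y^*J_VZ\le\|Y\|_4\|J_VZ\|_{4/3}
\le Cn^{1/4}\Big(\sum_{j=1}^n(\Lambda/j)^{\frac2{3q}}\Big)^{3/4}\le Cn\,(\Lambda/n)^{\frac1{2q}} .
\]
Thus $t^qn\le C_q\Lambda$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Identify $\R^2\cup\{\infty\}$ with $\Sp^2$ by stereographic projection. This preserves the Dirichlet integral, and the area element is $4(1+|x|^2)^{-2}dx$. Give $H^1(\Sp^2)$ the squared norm $\int_{\Sp^2}|\nabla u|^2+|\int_{\Sp^2}u|^2$. Let $I_V$ be the closure of the identity map from $C^\infty(\Sp^2)\subset H^1(\Sp^2)$ to $L^2(\mu)$.

As $\mu$ is finite, logarithmic cut-offs at infinity approximate any $u\in C^\infty(\Sp^2)$ by functions from $C_0^\infty(\R^2)$ in both spaces. Hence $N(0,\alpha V)$ is finite for all $\alpha$ if and only if $I_V$ is compact, and then
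\begin{equation}\label{sphere}
|N(0,\alpha V)-n(\alpha^{-1/2},I_V)|\le1 .
\end{equation}
Put $\Lambda_q(V)=\sup_\alpha\alpha^{-q}n(\alpha^{-1/2},I_V)$, with the value $\infty$ if $I_V$ is not compact.

The functional $\Lambda_q$ is monotone and satisfies $\Lambda_q(V+W)\le2^q(\Lambda_q(V)+\Lambda_q(W))$. It does not change when $\mu$ is transported by $x\mapsto x/|x|^2$, which is an isometry of the sphere. Hence $\Lambda_q(V)$ and $\Lambda_q(V^\circ)$ are comparable. Now fix a function in $C_0^\infty(\R^2)$ equal to one on the unit disc. Multiplication by it is bounded from $H^1(\Sp^2)$ to $H^1(\R^2)$ and in the opposite direction. So $I_{V^\circ}$ and $J_{V^\circ}$ have comparable singular values, and \eqref{twoq} gives
\begin{equation}\label{fold}
C_q^{-1}[V^\circ]_{1,q}\le\Lambda_q(V)\le C_q[V^\circ]_{1,q}.
\end{equation}
Together with \eqref{sphere} this proves (a).

By \eqref{fold}, the condition in (b) means that $\Lambda_1(V_k)\to0$. Write $\delta=\alpha^{-1/2}$ and $U=V-V_k$. Then $0\le U\le k(1+|x|^2)^{-2}$, and \eqref{weyl} is known for such potentials \cite{BL,LS2}. For $0<\eps<1$,
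\[
n(\delta,I_U)\le n(\delta,I_V)\le n((1-\eps)\delta,I_U)+\eps^{-2}\alpha\,\Lambda_1(V_k).
\]
Dividing by $\alpha$ and letting $\alpha\to\infty$, $k\to\infty$, $\eps\to0$ in this order, we see that the condition is sufficient.

Conversely, assume \eqref{weyl}, and put $\overline\Lambda(W)=\limsup_{\alpha\to\infty}\alpha^{-1}n(\delta,I_W)$. Fix $k\ge1$ and $0<\eps<\frac13$, and let $W=V_{k'}$ with $k'\ge k$. We show that $U$ and $W$ act at different frequencies.

Let $P_E$ be the projection onto the spherical harmonics of degrees $l$ with $l(l+1)\le E$. It has rank at most $C(1+E)$. Let $P=P_{k\alpha/\eps^2}$. The density of $U\,dx$ on the sphere is at most $k$, so
\begin{equation}\label{high}
\|I_U(1-P)\|\le\eps\delta .
\end{equation}
By the addition theorem for spherical harmonics,
\[
\|I_W(P-P_{\eps\alpha})\|_2^2=\frac1{4\pi}\int W\,dx\sum_{\eps\alpha<l(l+1)\le k\alpha/\eps^2}\frac{2l+1}{l(l+1)}\le C_{k,\eps}\int W\,dx .
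\]
This is at most $\eps^3$ if $k'$ is large enough, independently of $\alpha$. For such $k'$ and for $\alpha\ge1/\eps$,
\begin{equation}\label{low}
n(\eps\delta,I_WP)\le C\eps\alpha .
\end{equation}
Since $UW=0$, the operator $I_UP+I_W(1-P)$ is an orthogonal sum. It differs from $I_{U+W}$ by $I_U(1-P)+I_WP$. Using \eqref{high} and \eqref{low} twice, we obtain
\begin{align*}
n((1-3\eps)\delta,I_V)&\ge n((1-\eps)\delta,I_UP)+n((1-\eps)\delta,I_W(1-P))-C\eps\alpha\\
&\ge n(\delta,I_U)+n(\delta,I_W)-2C\eps\alpha .
\end{align*}
Weyl's law for $V$ and for $U$ now gives
\[
\overline\Lambda(V_{k'})\le\frac1{4\pi}\Big((1-3\eps)^{-2}\int V\,dx-\int U\,dx\Big)+2C\eps .
\]
The right side is arbitrarily small for small $\eps$ and large $k$. Hence $\overline\Lambda(V_{k'})\to0$ as $k'\to\infty$.

Finally, $I_V$ is compact and $I_{V_k}=1_{\{V_k>0\}}I_V$, so $\|I_{V_k}\|\to0$. For $k\ge k'$,
\[
\Lambda_1(V_k)\le\sup\big\{\alpha^{-1}n(\alpha^{-1/2},I_{V_{k'}}):\alpha\ge\|I_{V_k}\|^{-2}\big\}.
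\]
Thus $\limsup_k\Lambda_1(V_k)\le\overline\Lambda(V_{k'})$ for every $k'$, and $\Lambda_1(V_k)\to0$.
\end{proof}

\section{Application}\label{layers}

Let $\Omega=\R^2\times(0,d)$, let $-\Delta_\Omega$ be the Dirichlet Laplacian, and consider
\[
H_V=-\Delta_\Omega-\frac{\pi^2}{d^2}-V\quad\text{in }L^2(\Omega),\qquad0\le V\in L^{3/2}(\Omega).
\]
Its negative spectrum consists of eigenvalues $-\tilde\lambda_j$. Put
\[
\tilde V(x)=\frac2d\int_0^dV(x,x_3)\sin^2\frac{\pi x_3}d\,dx_3 .
\]
In \cite[Theorem 2]{KVW} the logarithmic moments of the $\tilde\lambda_j$ are bounded by $\int V^{3/2}$ and by the two terms of \eqref{kvw} for $\tilde V$. Those two terms can be replaced by the plain integral of $\tilde V$, with the best constant.

\begin{Theorem}\label{layer}
If $0\le V\in L^{3/2}(\Omega)$ and $\tilde V\in L^1(\R^2)$, then
\[
\sum_jF_d(\tilde\lambda_j)\le\frac1{4\pi}\int_{\R^2}\tilde V\,dx+C\int_\Omega V^{3/2}\,dx\,dx_3 .
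\]
The constant $\frac1{4\pi}$ cannot be lowered.
\end{Theorem}

\begin{proof}
By scaling we may take $d=s_0$, and by monotone convergence we may assume that $V$ is bounded with compact support. Let $\nu_k=k^2\pi^2/d^2$ and $\phi_k=\sqrt{2/d}\,\sin(k\pi x_3/d)$, and let $R_k$ be the projection onto $\phi_k$ in $L^2(0,d)$. Put $a_1=1$ and $a_k=\nu_k-\nu_1\ge1$ for $k\ge2$. We apply Lemma~\ref{flow} with
\[
w=\sqrt V\phi_1,\qquad B=B'=\sqrt V\Big(\sum_{k\ge1}(a_k-\Delta)^{-1}\otimes R_k\Big)\sqrt V,\qquad\mathcal N(\nu)=\#\{j:\tilde\lambda_j>\nu\}.
\]
Then $\|w\|^2=\int\tilde V$. The Birman--Schwinger operator of $H_V$ at the energy $-e^{-t}$ is at most $B+A_t\le e^tB$. The first condition in \eqref{hyp} follows from \eqref{smooth}, because $(a_k-\Delta)^{-3/2}\le(a_k-\Delta)^{-1}$.

Since $a_k\ge\nu_k/C$, we have $B\le C\sqrt V(-\Delta_\Omega)^{-1}\sqrt V$. The Cwikel--Lieb--Rozenblum inequality in $\R^3$, see \cite{FLW}, therefore gives
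\[
n(\eps,B)\le C\eps^{-3/2}\int_\Omega V^{3/2},\qquad\eps>0 .
\]
The second condition in \eqref{hyp} holds with $M=\tr(B-1)_+$. Each of the quantities
\[
M=\int_1^\infty n(\eps,B)\,d\eps,\qquad\tr\big(\min\{B,1\}^2\big)=2\int_0^1\eps\,n(\eps,B)\,d\eps,\qquad\mathcal N(e^{-62})\le n(e^{-62},B)
\]
is at most $C\int_\Omega V^{3/2}$. This proves the inequality.

Trial functions $u(x)\phi_1(x_3)$ show that $\tilde\lambda_1$ is at least the number $\lambda_1$ associated with $-\Delta-\tilde V$. The optimality of $\frac1{4\pi}$ thus follows from Remark~\ref{remsharp}.
\end{proof}

\begin{thebibliography}{KVW}

\bibitem[AS]{AS} M.~Abramowitz, I.~Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem[BL]{BL} M.~Sh.~Birman, A.~Laptev, The negative discrete spectrum of a two-dimensional Schr\"odinger operator, \emph{Comm. Pure Appl. Math.} 49 (1996), 967--997.

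\bibitem[BS]{BS} M.~Sh.~Birman, M.~Solomyak, Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$, \emph{Mat. Sb.} 73 (1967), 331--355.

\bibitem[D]{D} J.~R.~Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.

\bibitem[FI]{FI} R.~L.~Frank, P.~Ivanisvili, The sharp Lieb--Thirring inequality in two dimensions at small exponents, arXiv:2612.36743.

\bibitem[FLW]{FLW} R.~L.~Frank, A.~Laptev, T.~Weidl, \emph{Schr\"odinger Operators: Eigenvalues and Lieb--Thirring Inequalities}, Cambridge University Press, 2023.

\bibitem[GN]{GN} A.~Grigor'yan, N.~Nadirashvili, Negative eigenvalues of two-dimensional Schr\"odinger operators, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 975--1028.

\bibitem[GNY]{GNY} A.~Grigor'yan, Yu.~Netrusov, S.-T.~Yau, Eigenvalues of elliptic operators and geometric applications, \emph{Surveys in Differential Geometry} IX (2004), 147--217.

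\bibitem[HLT]{HLT} D.~Hundertmark, E.~H.~Lieb, L.~E.~Thomas, A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator, \emph{Adv. Theor. Math. Phys.} 2 (1998), 719--731.

\bibitem[KVW]{KVW} H.~Kova\v{r}\'{\i}k, S.~Vugalter, T.~Weidl, Spectral estimates for two-dimensional Schr\"odinger operators with application to quantum layers, \emph{Comm. Math. Phys.} 275 (2007), 827--838.

\bibitem[LS1]{LS1} A.~Laptev, M.~Solomyak, On the negative spectrum of the two-dimensional Schr\"odinger operator with radial potential, \emph{Comm. Math. Phys.} 314 (2012), 229--241.

\bibitem[LS2]{LS2} A.~Laptev, M.~Solomyak, On spectral estimates for two-dimensional Schr\"odinger operators, \emph{J. Spectr. Theory} 3 (2013), 505--515.

\bibitem[LT]{LT} E.~H.~Lieb, W.~Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in \emph{Studies in Mathematical Physics}, Princeton University Press, 1976, 269--303.

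\bibitem[RS]{RS} R.~Rochberg, S.~Semmes, Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators, \emph{J. Funct. Anal.} 86 (1989), 237--306.

\bibitem[SSV]{SSV} R.~Schilling, R.~Song, Z.~Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.

\bibitem[Sh]{Sh} E.~Shargorodsky, On negative eigenvalues of two-dimensional Schr\"odinger operators, \emph{Proc. London Math. Soc.} 108 (2014), 441--483.

\bibitem[Si]{Si} B.~Simon, The bound state of weakly coupled Schr\"odinger operators in one and two dimensions, \emph{Ann. Physics} 97 (1976), 279--288.

\bibitem[So]{So} M.~Solomyak, Piecewise-polynomial approximation of functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schr\"odinger operator, \emph{Israel J. Math.} 86 (1994), 253--275.

\bibitem[We]{We} T.~Weidl, On the Lieb--Thirring constants $L_{\gamma,1}$ for $\gamma\ge1/2$, \emph{Comm. Math. Phys.} 178 (1996), 135--146.

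\end{thebibliography}
\end{document}
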